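# Large deviations for locally monotone stochastic evolution equations without compactness: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove well-posedness up to explosion for stochastic evolution equations with fully local monotone coefficients and gradient noise, without any compact embedding. We then show that the Freidlin–Wentzell large deviation principle (LDP) holds with a good rate function if and only if no solution of the skeleton equation explodes. We also show that one of the two conditions in the Matoussi–Sabbagh–Zhang criterion is redundant.

## 1. Results

### 1.1 Setting

Let $H,U$ be real separable Hilbert spaces with norms $|\cdot|$. Write $\|\cdot\|$ for the Hilbert–Schmidt norm on $L_2(U,H)$. Let $V_1,\dots,V_m$ be separable reflexive Banach spaces continuously embedded in $H$, with $V=\bigcap V_i$ dense in $H$ and in each $V_i$. **No embedding is assumed compact.**

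Fix $q_i\in(1,\infty)$ with conjugates $q_i'$, and an integrable Borel function $f:[0,T]\to[1,\infty)$. Put
$$\mathcal N(u)=\sum_i\|u\|_{V_i}^{q_i},\qquad g(u)=f(t)+\mathcal N(u),\qquad \mathbb S=C([0,T];H)\cap\bigcap_iL^{q_i}(0,T;V_i).$$
Let $A=A_0+A_1+\dots+A_m$. Here $A_0$, $A_i$ and $B$ are Borel maps from $[0,T]\times V$ into $H$, $V_i^*$ and $L_2(U,H)$, respectively. We write $Au=A(t,u)$ and $Bu=B(t,u)$.

Let $W$ be a cylindrical Wiener process on $U$, with its augmented filtration. For $x\in H$ and $h\in L^2:=L^2(0,T;U)$, consider
$$dX^\varepsilon=AX^\varepsilon\,dt+\sqrt\varepsilon\,BX^\varepsilon\,dW,\qquad X^\varepsilon(0)=x,\tag{1}$$
and the skeleton equation
$$\dot u^h=Au^h+(Bu^h)h,\qquad u^h(0)=x.\tag{2}$$
A solution on $[0,\tau]$ is an adapted continuous $H$-valued process $X$ with $\int_0^\tau\mathcal N(X)\,dt<\infty$ that satisfies the integral equation in $V^*$. Set
$$Q(u)=2\langle Au,u\rangle+\|Bu\|^2,\qquad \Gamma(u,v)=2\langle Au-Av,u-v\rangle+\|Bu-Bv\|^2 .$$

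All our hypotheses are local in $H$. For every $R$ they must hold for all $t$ and all $u,v\in V$ with $|u|,|v|\le R$. The positive constants may depend arbitrarily on $R$.

* **(A1)** The map $\lambda\mapsto\langle A(u+\lambda v),w\rangle$ is continuous for each $w\in V$.
* **(A2)** $\Gamma(u,v)\le K\,(g(u)+g(v))\,|u-v|^2$.
* **(A3)** $|A_0u|+\sum_{i\ge1}\|A_iu\|_{V_i^*}^{q_i'}+\|Bu\|^2\le K g(u)$.

We also assume **one** of the following conditions. The choice determines the path space $\mathcal E$.

* **(C)** We have $A_0=0$ and
$$Q(u)\le Kf-K^{-1}\mathcal N(u).\tag{3}$$
In this case $\mathcal E=C([0,T];H)$.
* **(S)** For every $\delta>0$ there are $a,b>0$ such that
$$\mathcal N(u-v)+a\,\Gamma(u,v)\le(\delta+b|u-v|^2)(g(u)+g(v)).$$
In this case $\mathcal E=\mathbb S$.

Let $[y]_t$ denote the $\mathcal E$-norm of $y$ computed on $[0,t]$.

**Theorem A.** *Assume (A1)–(A3), and either (C) or (S). Let $x\in H$.*

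**(a)** *For $\varepsilon\in(0,1]$ and $h\in L^2$, equations (1) and (2) have unique maximal solutions. Almost surely, such a solution either belongs to $\mathbb S$ or explodes. Explosion means that it lives on $[0,\zeta)$ for some $\zeta\le T$ and that $[\,\cdot\,]_t\to\infty$ as $t\uparrow\zeta$.*

**(b)** *Identify all exploding paths with an isolated point $\dagger$. The following are equivalent:*

1. *No $u^h$, $h\in L^2$, explodes.*
2. *The family $X^\varepsilon$ satisfies an LDP on $\mathcal E\cup\{\dagger\}$, with speed $1/\varepsilon$ and a rate function whose level sets are compact subsets of $\mathcal E$.*

*In that case the rate function is*
$$I_x(y)=\inf\{\tfrac12\|h\|_{L^2}^2:\ u^h=y\}.$$
*In particular, $\varepsilon\log P(X^\varepsilon\text{ explodes})\to-\infty$.*

**(c)** *Suppose in addition that (3) holds on balls and that $Q(u)\le f\,(1+|u|^2)$ for all $u\in V$. Then neither (1) nor (2) explodes, so the LDP holds in $\mathcal E$. Moreover, for every $R$ and every bounded Lipschitz function $\varphi$ on $\mathcal E$,*
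$$\lim_{\varepsilon\to0}\ \sup_{|x|\le R}\Big|\varepsilon\log Ee^{-\varphi(X^\varepsilon)/\varepsilon}+\inf_{\mathcal E}(\varphi+I_x)\Big|=0 .$$

For the small-noise statements it suffices that $(A,\kappa B)$ satisfies the hypotheses for some $\kappa>0$, as one sees by rescaling $\varepsilon$ and $h$.

### 1.2 Previous results

Ren and Zhang [RZ, Theorem 3.8] proved the LDP in $\mathbb S$ for strongly monotone $A$, $H$-Lipschitz $B$ and $q_i\ge2$, assuming that $V\subset H$ is compact. Liu [L] treated monotone drifts under additional assumptions on $B$. Wu, Zhai and Zhu [WZZ] removed compactness for locally monotone equations with Lévy noise. Kumar and Mohan [KM] treated fully local monotone equations with Lévy noise. These works do not cover gradient noise.

The strongest general results I know for Wiener noise belong to two lines of work.

* **Fully local monotone equations.** Here the monotonicity constant depends on both $u$ and $v$, as in (A2). Röckner, Shang and Zhang [RSZ] proved well-posedness. Pan, Shang, Zhai and Zhang [PSZZ] proved the LDP in $C([0,T];H)$, including gradient noise. Both require a compact embedding, global coercivity, and constants polynomial in the $H$-norm.
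* **The critical variational setting.** Theewis and Veraar [TV] need no compactness. They require $V$ to be a Hilbert space, $q=2$, and a quasilinear locally Lipschitz structure. Theewis [T, Theorem 2.8] enlarged this setting and replaced coercivity by three assumptions:
  * (I) global well-posedness of (1);
  * (II) an a priori bound for (2), uniform on balls of controls;
  * (III) boundedness in probability of the controlled stochastic equations, uniformly in $\varepsilon$.

### 1.3 What is new

1. Compactness is removed from the fully local monotone theory with gradient noise, both for well-posedness and for the LDP. The polynomial bounds are removed too.
2. Theorem A contains [RZ, Theorem 3.8], the LDPs of [PSZZ] and [TV], and [T, Theorem 2.8]. See Section 6.
3. Assumptions (I) and (III), and the uniformity in (II), are unnecessary. What remains is necessary and sufficient.
4. For arbitrary Wiener functionals, the skeleton continuity condition of [MSZ] follows from its other condition. This is Theorem B below.

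I do not treat jump noise, or the $\varepsilon$-dependent drifts also considered in [T].

## 2. Continuity of the skeleton map is automatic

Regard $W$ as a random element of $\mathbb W=C([0,T];\mathbb R)^{\mathbb N}$. Give $S_N=\{h:\|h\|^2_{L^2}\le N\}$ the weak topology, in which it is compact and metrizable. Let $\mathcal A_N$ be the set of predictable processes with paths in $S_N$. Write
$$W^{\varepsilon,h}=W+\varepsilon^{-1/2}\int_0^\cdot h\,ds .$$

**Lemma 1.** *Let $F_\varepsilon$ be bounded Borel functions on $\mathbb W$. If $EF_\varepsilon(W^{\varepsilon,h})\to\psi(h)$ uniformly in $h\in S_N$ as $\varepsilon\to0$, then $\psi$ is continuous on $S_N$.*

*Proof.* It suffices to show that $h\mapsto EF(W^{\varepsilon,h})$ is continuous on $S_N$ for fixed $\varepsilon$ and bounded Borel $F$. This holds if $F$ is continuous, because $h\mapsto\int_0^\cdot h\,ds$ is continuous from $S_N$ to $\mathbb W$.

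In general, choose bounded continuous $F_k$ with $E|F_k(W)-F(W)|^2\to0$. The Cameron–Martin formula and Cauchy–Schwarz give, for any bounded Borel $\Phi$,
$$|E\Phi(W^{\varepsilon,h})|^2\le e^{\|h\|_{L^2}^2/\varepsilon}\,E\,\Phi(W)^2 .\tag{4}$$
Taking $\Phi=F_k-F$ shows that $EF_k(W^{\varepsilon,h})\to EF(W^{\varepsilon,h})$ uniformly on $S_N$. ∎

**Theorem B.** *Let $(\mathcal X,d)$ be a Polish space with $d\le1$. Let $G_\varepsilon:\mathbb W\to\mathcal X$ and $G_0:L^2\to\mathcal X$ be Borel. Suppose that for every $N$,*
$$\Delta_\varepsilon(N):=\sup_{h\in\mathcal A_N}E\,d\big(G_\varepsilon(W^{\varepsilon,h}),G_0(h)\big)\longrightarrow0\quad\text{as }\varepsilon\to0.$$
*Then $G_0$ is continuous on every $S_N$. Moreover, $G_\varepsilon(W)$ satisfies the LDP with the good rate function $I(y)=\inf\{\frac12\|h\|_{L^2}^2:G_0(h)=y\}$.*

The criterion of [MSZ] assumes this continuity separately. In applications it is usually proved by a compactness argument.

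*Proof.* Lemma 1 with $F_\varepsilon=d(G_\varepsilon,y)$ shows that $d(G_0(\cdot),y)$ is continuous on $S_N$ for every $y$. Hence $G_0$ is continuous on $S_N$. This step uses only deterministic controls and needs no measurability of $G_0$. It follows that $\{I\le a\}=\bigcap_{N>2a}G_0(S_N)$ is compact.

Let $0\le\varphi\le M$ be $M$-Lipschitz, and let $N\ge 2M$. The variational formula of Budhiraja and Dupuis [BD] states that
$$-\varepsilon\log Ee^{-\varphi(G_\varepsilon(W))/\varepsilon}=\inf_hE\Big[\tfrac12\|h\|^2_{L^2}+\varphi\big(G_\varepsilon(W^{\varepsilon,h})\big)\Big],$$
where the infimum is over predictable square-integrable $h$.

Only controls with $E\|h\|_{L^2}^2\le2M$ matter. Switching such a control off when $\int_0^t|h|^2ds$ reaches $N$ changes it with probability at most $2M/N$, and does not increase its norm. Similarly, only $h\in S_{2M}$ matter in
$$\inf(\varphi+I)=\inf_{h\in L^2}\big[\tfrac12\|h\|_{L^2}^2+\varphi(G_0(h))\big].$$
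Comparing the two infima gives
$$\Big|\varepsilon\log Ee^{-\varphi(G_\varepsilon(W))/\varepsilon}+\inf(\varphi+I)\Big|\le M\Delta_\varepsilon(N)+2M^2/N.\tag{5}$$
Let $\varepsilon\to0$ and then $N\to\infty$. For a good rate function, this Laplace limit for all bounded Lipschitz $\varphi$ implies the LDP [DE, Theorem 1.2.3 and Corollary 1.2.5]. ∎

## 3. Three lemmas

Fix an orthonormal basis $(e_j)\subset V$ of $H$ whose span is dense in $V$. Put $H_n=\operatorname{span}(e_1,\dots,e_n)$ and $P_ny=\sum_{j\le n}\langle y,e_j\rangle e_j$. Let $\Pi_n\uparrow\mathrm{Id}$ be finite-rank orthogonal projections of $U$. The set $\Omega_T=[0,T]\times\Omega$ carries the progressive $\sigma$-field. Integrals without a differential are taken in time.

**Lemma 2 (Itô formula).** *Let $\tau\le T$ be a stopping time, and let $x$ be a bounded $\mathcal F_0$-measurable element of $H$. Let $Y_0,Y_i,Z$ be progressive, with paths in $L^1(0,\tau;H)$, $L^{q_i'}(0,\tau;V_i^*)$ and $L^2(0,\tau;L_2(U,H))$, respectively. Put $Y=\sum_{i\ge0}Y_i$ and $X=x+\int_0^\cdot Y+\int_0^\cdot Z\,dW$. If $\int_0^\tau\mathcal N(X)<\infty$ a.s., then $X$ is continuous in $H$ on $[0,\tau]$, and*
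$$d|X|^2=(2\langle Y,X\rangle+\|Z\|^2)\,dt+2(X,Z\,dW).$$

*Proof.* Formulas of this type go back to Pardoux [P]. For bounded $Y_0$ this is [GŠ, Theorem 2.1], with $H$ counted as one more space. We reduce to that case.

By stopping, assume that $\int_0^\tau|Y_0|$ is bounded. Put $y=Y_0\mathbf 1_{\{|Y_0|>k\}}\mathbf 1_{[0,\tau]}$ and $\delta_k=\int|y|$. After an equivalent smooth renorming of $V_i$, its duality map $J_i$ is monotone and demicontinuous, with
$$\langle J_iv,v\rangle=\|v\|_{V_i}^{q_i}=\|J_iv\|_{V_i^*}^{q_i'}.$$
The solution of the ODE $\dot\eta_n=P_n(y-\sum J_i\eta_n)$, $\eta_n(0)=0$, is adapted. It satisfies $\sup|\eta_n|\le\delta_k$ and $\int\mathcal N(\eta_n)\le\delta_k^2$. Taking weak limits on $\Omega_T$ gives progressive processes $j_i$ and $\eta=\int_0^\cdot(y-\sum j_i)$ such that
$$\sup_t|\eta|\le\delta_k,\qquad E\int\Big(\mathcal N(\eta)+\sum\|j_i\|^{q_i'}_{V_i^*}\Big)\le2E\delta_k^2 .$$
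The process $X-\eta$ has drift $(Y_0-y)+\sum(Y_i+j_i)$, so the bounded case applies to it. As $k\to\infty$, we have $X-\eta\to X$ uniformly in $H$, and every term in the formula converges in probability. ∎

**Lemma 3.** *Under (A1)–(A3), if $u_n\to u$ in $V$, then $Au_n\rightharpoonup Au$ in $V^*$ and $Bu_n\to Bu$.*

*Proof.* By (A3), $Au_n$ is bounded. Let $y$ be a weak limit point. Apply (A2) to $u_n$ and $u-\lambda w$, and let $n\to\infty$. This gives $\langle y-A(u-\lambda w),w\rangle\le O(\lambda)$ as $\lambda\downarrow0$. By (A1), $y=Au$. Finally, (A2) gives $\|Bu_n-Bu\|^2\le C\|u_n-u\|_V$. ∎

The next lemma replaces compactness in the existence proof. It shows that the two-sided condition (A2) is locally one-sided.

**Lemma 4.** *Under (A3), each of (C) and (S) implies the following property.*

**(L)** *Every point of $H$ has a bounded neighbourhood $O$, with constants $c,C>0$, such that*
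$$\Gamma(u,v)\le-c\,(g(u)-Cg(v))\qquad\text{for }u,v\in O\cap V.$$

*Furthermore, (L) and (A2) imply that, for some $L$,*
$$\Gamma(u,v)+c\,(g(u)-Lg(v))^+\le L\,g(v)\,|u-v|^2\qquad\text{for }u,v\in O\cap V.\tag{6}$$

*Proof.* Assume (C), and let $O$ be any ball. Expand
$$\Gamma(u,v)=Q(u)+Q(v)-2\langle Au,v\rangle-2\langle Av,u\rangle-2(Bu,Bv).$$
By (3), $Q(u)+Q(v)\le Cf-K^{-1}g(u)$. By (A3), the other terms are bounded by a finite sum of products $Cg(u)^\vartheta g(v)^{1-\vartheta}$ with $0<\vartheta<1$. Young's inequality gives (L).

Assume (S), and put $\gamma=2^{\max q_i}$. Then $\mathcal N(u-v)\ge g(u)/\gamma-g(v)$. Take $\delta=1/(4\gamma)$, and take $O$ so small that $b|u-v|^2\le\delta$ on $O$. Then $a\Gamma(u,v)\le2g(v)-g(u)/(2\gamma)$, which is (L).

To prove (6), take $L\ge\max\{C,K(1+C)\}$. If $g(u)>Cg(v)$, the left side of (6) is nonpositive by (L). Otherwise the positive part vanishes, and (A2) gives (6). ∎

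## 4. Proof of Theorem A(a)

We construct maximal solutions of $dX=AX\,dt+BX\,dW$ assuming only (A1)–(A3) and (L). This covers (1), because $(A,\sqrt\varepsilon B)$ inherits these conditions.

It also covers (2). The pair $(A+Bh,0)$ satisfies the same conditions with $f+|h|^2$ in place of $f$ and $A_0+Bh$ in place of $A_0$. This follows from Lemma 3 and the inequalities
$$|(Bu)h|\le\|Bu\|^2+|h|^2,\qquad 2((Bu-Bv)h,u-v)\le\|Bu-Bv\|^2+|h|^2|u-v|^2 .$$

**Uniqueness.** Let $X,X'$ be solutions with the same initial value, stopped when either leaves a ball. By Lemma 2 and (A2),
$$\exp\Big(-K\int_0^t(g(X)+g(X'))\Big)\,|X(t)-X'(t)|^2$$
is a nonnegative local supermartingale starting at $0$. Hence $X=X'$.

### Step 1. Truncation

Call a pair $(v_0,\rho)$ *good* if $v_0\in V$ and the inequality in (L) holds on $\{|u-v_0|\le3\rho\}$. Fix a good pair. Since $g(u+v_0)$ is comparable to $g(u)$, we may translate and assume $v_0=0$.

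Condition (L) with $v=0$, together with (A3) and Young's inequality, gives
$$Q(u)\le Cf-c\,g(u)\qquad(|u|\le3\rho).\tag{7}$$
Put $\theta(u)=\frac\pi2\min\{1,(|u|/\rho-1)^+\}$ and
$$\tilde Au=Au-\kappa f\,\theta(u)\,u,\qquad \tilde Bu=\cos\theta(u)\,Bu .$$
These coefficients agree with $A,B$ for $|u|\le\rho$. For $\kappa$ large, (7) gives
$$\tilde Bu=0\quad\text{and}\quad\langle\tilde Au,u\rangle\le0\qquad(2\rho\le|u|\le3\rho).\tag{8}$$

For vectors $b_1,b_2$ in a Hilbert space,
$$\|b_1\cos\alpha-b_2\cos\beta\|^2+\|b_1\sin\alpha-b_2\sin\beta\|^2=\|b_1-b_2\|^2+2(1-\cos(\alpha-\beta))(b_1,b_2).$$
Consequently, on every ball,
$$\tilde\Gamma(u,v)\le\Gamma(u,v)+C\big(f+\sqrt{g(u)g(v)}\big)|u-v|^2 .$$
Thus $(\tilde A,\tilde B)$ satisfies (A1)–(A3). On $\{|u|\le3\rho\}$ it satisfies (7) and, by Young's inequality, the inequality in (L). It therefore satisfies (6) there.

In Steps 2–4 we drop the tildes. We solve the truncated equation on $[0,T]$ for an $\mathcal F_0$-measurable $x$ with $|x|\le\rho$, on any filtered space carrying $W$.

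To allow restarts, extend $A,B,f$ periodically in time. We permit their time argument to be shifted by an $\mathcal F_0$-measurable amount. This changes neither the constants nor $\int_0^Tf$.

### Step 2. Galerkin approximation

Consider in $H_n$ the equation
$$dX_n=P_nAX_n\,dt+P_n(BX_n)\Pi_n\,dW,\qquad X_n(0)=P_nx .$$
Its coefficients are continuous by Lemma 3. On balls they satisfy boundedness and monotonicity conditions with time-integrable constants.

Add a drift $-f\psi_n(|u|)u$, where $\psi_n$ is locally Lipschitz, vanishes on $[0,3\rho]$ and grows fast enough. This ensures the global coercivity bound $C_nf(1+|u|^2)$. Under these conditions a global strong solution exists [LR2, Theorem 3.1.1].

Apply Itô's formula to $((|X_n|^2-4\rho^2)^+)^3$, stopped when $|X_n|=3\rho$. By (8) we get $|X_n|\le2\rho$, so the added drift never acts.

By (7), $c\int_0^Tg(X_n)\le C+M_n(T)$, where $M_n$ is a martingale with $\langle M_n\rangle_T\le C\int_0^Tg(X_n)$. Taking first moments and then second moments gives
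$$\sup_nE\Big(\int_0^Tg(X_n)\Big)^2<\infty.\tag{9}$$
Let $\mathcal V=\bigcap_iL^{q_i}(\Omega_T;V_i)$. Along a subsequence, $X_n\rightharpoonup\bar X$ weakly in $\mathcal V$ and weak\* in $L^\infty(\Omega_T;H)$, with $|\bar X|\le2\rho$.

### Step 3. The sequence $g(X_n)$ is uniformly integrable on $\Omega_T$

This step is needed because $A_0X_n$ is bounded only in $L^1$.

*Test processes.* We construct Itô processes $d\phi^k=a^kdt+b^kdW$ with $|\phi^k|\le3\rho$. For some $j=j_k$, the processes $\phi^k,a^k$ will be bounded and $H_j$-valued, and $b^k=P_jb^k\Pi_j$ will be bounded. As $k\to\infty$, they will satisfy
$$\begin{gathered}E|\phi^k(0)-x|^2\to0,\qquad\phi^k\to\bar X\ \text{in }\mathcal V,\\ E\int\|b^k-B\bar X\|^2\to0,\qquad E\int(a^k,\bar X-\phi^k)^-\to0 .\end{gathered}\tag{10}$$

We use the classical exponential regularization
$$R_\lambda y(t)=\int_0^t\lambda e^{-\lambda(t-s)}y(s)\,ds.$$
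It is a contraction on $\mathcal V$ and converges strongly to the identity as $\lambda\to\infty$.

First choose a bounded progressive $b=P_jb\Pi_j$ within $1/k$ of $B\bar X$ in $L^2(\Omega_T)$. With $M=\int_0^\cdot b\,dW$, we have
$$O_\lambda(t):=\int_0^te^{-\lambda(t-s)}b\,dW=M(t)-R_\lambda M(t).$$
This tends to $0$ uniformly in $t$, almost surely. Switch $b$ off when $|O_\lambda|$ first reaches $\rho$. The resulting $O_\lambda$ is bounded by $\rho$ and tends to $0$ in $\mathcal V$. The change in $b$ tends to $0$ in $L^2(\Omega_T)$.

Fix $\lambda$ so large that this change in $b$ has norm below $1/k$, and so do $O_\lambda$, $e^{-\lambda t}P_kx$ and $R_\lambda\bar X-\bar X$ in $\mathcal V$.

Next choose a progressive $\xi$ with finitely many values in $\bigcup_jH_j$ such that
$$|\xi|\le2\rho,\qquad\|\xi-\bar X\|_{\mathcal V}+\lambda E\int|\xi-\bar X|^2<1/k.$$
Put $\phi^k=e^{-\lambda t}P_kx+R_\lambda\xi+O_\lambda$, and enlarge $j$ as needed. Then $|\phi^k|\le3\rho$ and $a^k=\lambda(\xi-\phi^k)$. Hence
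$$(a^k,\bar X-\phi^k)\ge-\tfrac\lambda4|\xi-\bar X|^2.$$
This proves (10).

*Comparison.* Let $w_k(t)=\exp(-L\int_0^tg(\phi^k))$. For $n\ge j_k$, the drift of $|X_n-\phi^k|^2$ is at most
$$\Gamma(X_n,\phi^k)+2\langle A\phi^k-a^k,X_n-\phi^k\rangle+\|BX_n-b^k\|^2-\|BX_n-B\phi^k\|^2 .$$
Apply Itô's formula to $w_k|X_n-\phi^k|^2$, and use (6) and (9). Letting $n\to\infty$ gives
$$\begin{aligned}c\limsup_nE\int w_k\,(g(X_n)-Lg(\phi^k))^+\le{}&E|x-\phi^k(0)|^2+C\|B\phi^k-b^k\|_{L^2(\Omega_T)}\\&+2E\int w_k\langle A\phi^k-a^k,\bar X-\phi^k\rangle .\end{aligned}$$

By (10), $g(\phi^k)$ converges in $L^1(\Omega_T)$. Condition (A3), Lemma 3 and Vitali's theorem then give $B\phi^k\to B\bar X$ in $L^2(\Omega_T)$ and $\langle A\phi^k,\bar X-\phi^k\rangle\to0$ in $L^1(\Omega_T)$. Hence the left side tends to $0$ as $k\to\infty$.

To remove the weight, split according to whether $\int_0^Tg(\phi^k)\le\ell$. By (9) and Markov's inequality,
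$$E\int(g(X_n)-Lg(\phi^k))^+\le e^{L\ell}\,E\int w_k(g(X_n)-Lg(\phi^k))^++C\ell^{-1/2}.$$
Therefore $\lim_k\limsup_nE\int(g(X_n)-Lg(\phi^k))^+=0$. Since each $g(\phi^k)$ is integrable, uniform integrability follows.

### Step 4. Identification of the limit

Thanks to (6), we can now use the weighted monotonicity argument of Liu and Röckner [LR1].

Uniformly integrable sequences in $L^1(\Omega_T;H)$ are relatively weakly compact. By (A3) and Step 3, along a subsequence,
$$A_0X_n\rightharpoonup Y_0\ \text{in }L^1(\Omega_T;H),\qquad A_iX_n\rightharpoonup Y_i\ \text{in }L^{q_i'}(\Omega_T;V_i^*),\qquad BX_n\rightharpoonup Z\ \text{in }L^2(\Omega_T).$$
Put $Y=\sum_{i\ge0} Y_i$ and $X=x+\int_0^\cdot Y+\int_0^\cdot Z\,dW$. Testing the Galerkin equation against $e_j$ shows that $X=\bar X$ a.e. and that $X_n(T)\rightharpoonup X(T)$ in $L^2(\Omega;H)$. Lemma 2 applies to $X$.

Fix $v\in V$ with $|v|\le\rho$ and a real progressive $\chi$ with $|\chi|\le1$. For $\lambda\in[0,1]$ put $\phi=X-\lambda\chi v$. Choose $C_v$ so that $\omega:=C_vg(X)\ge Lg(\phi)$ for all such $\lambda$, and put $w(t)=\exp(-\int_0^t\omega)$. Define the affine expression
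$$\Psi(u,y,z)=2\langle y-A\phi,\phi\rangle+2\langle A\phi,u\rangle+2(z,B\phi)-\|B\phi\|^2-2\omega\,(u,\phi)+\omega|\phi|^2 .$$
Then
$$2\langle y,u\rangle+\|z\|^2-\omega|u|^2=\Psi(u,y,z)+\big[2\langle y-A\phi,u-\phi\rangle+\|z-B\phi\|^2-\omega|u-\phi|^2\big].$$
For $(u,y,z)=(X_n,AX_n,BX_n)$, the bracket is nonpositive by (6). Itô's formula therefore gives
$$E\,w(T)|X_n(T)|^2-E|x|^2\le E\int w\,\Psi(X_n,AX_n,BX_n).$$
Pass to the limit, using weak lower semicontinuity on the left. Subtracting Itô's formula for $w|X|^2$ leaves
$$E\int w\,\big[2\langle Y-A\phi,X-\phi\rangle+\|Z-B\phi\|^2-\omega|X-\phi|^2\big]\le0 .$$

Taking $\lambda=0$ gives $Z=BX$. For $\lambda>0$, drop the middle term, divide by $\lambda$, and let $\lambda\downarrow0$. By (A1), (A3) and dominated convergence,
$$E\int w\,\chi\,\langle Y-AX,v\rangle\le0.$$
Since $\chi$ and $v$ are arbitrary, $Y=AX$. Thus $X$ solves the truncated equation, and it solves the original equation until $|X|$ reaches $\rho$.

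### Step 5. Continuation

By (L), density of $V$ and separability, there are good pairs $(v_j,\rho_j)_{j\ge1}$ such that the balls $\{|u-v_j|<\rho_j/2\}$ cover $H$.

Put $\sigma_0=0$. Given a solution on $[0,\sigma_k]$, let $j(k)$ be the first index with $|X(\sigma_k)-v_j|<\rho_j/2$. Use Steps 1–4 on each event $\{j(k)=j\}$ to continue the solution. Let $\sigma_{k+1}$ be the first subsequent time at which $|X-v_{j(k)}|=\rho_{j(k)}$ or $t=T$.

If some $\sigma_k=T$, the path belongs to $\mathbb S$. Otherwise put $\zeta=\lim\sigma_k$. We claim that then, almost surely,
$$\sup_{t<\zeta}|X(t)|+\int_0^\zeta\mathcal N(X)=\infty.\tag{11}$$

Consider the event where (11) fails. By (A3) and Lemma 2, both $|X(t)|^2$ and the $H$-valued process $\int_0^tA_0X+\int_0^tBX\,dW$ converge there as $t\uparrow\zeta$. For $s<t<\zeta$ with $X(s)\in V$, Hölder's inequality gives
$$\begin{aligned}|X(t)-X(s)|^2&=|X(t)|^2-|X(s)|^2-2(X(t)-X(s),X(s))\\&\le o(1)+C\sum_i\big((\zeta-s)\mathcal N(X(s))\big)^{1/q_i}.\end{aligned}$$
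Here $C$ is random and finite, and $o(1)\to0$ as $s\uparrow\zeta$, uniformly in $t$.

Integrability of $\mathcal N(X)$ forces $\liminf_{s\uparrow\zeta}(\zeta-s)\mathcal N(X(s))=0$. So $X(\zeta-)$ exists in $H$. It lies in one of the covering balls, so the indices $j(k)$ are bounded. Then $|X(\sigma_{k+1})-X(\sigma_k)|\ge\rho_{j(k)}/2$ stays away from zero, a contradiction. This proves (11), and hence (a) in case (S).

If (3) holds, the energy identity bounds $E\int\mathcal N(X)$ up to the exit time from any ball of $H$. For (2), use $\frac d{dt}|u|^2\le Q(u)+|h|^2|u|^2$. Thus (11) forces $\sup_{t<\zeta}|X(t)|=\infty$. This proves (a) in case (C). ∎

## 5. Proof of Theorem A(b) and A(c)

Give $\mathcal E\cup\{\dagger\}$ the metric $d(y,y')=1\wedge[y-y']_T$, with $d(\dagger,y)=1$ for $y\in\mathcal E$. Put $[\dagger]_T=\infty$.

The solution is adapted to $W$, so $X^\varepsilon=G_\varepsilon(W)$ for a Borel map $G_\varepsilon$. For $h\in\mathcal A_N$, Girsanov's theorem shows that $X^{\varepsilon,h}=G_\varepsilon(W^{\varepsilon,h})$ is the maximal solution of
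$$dX=(AX+(BX)h)\,dt+\sqrt\varepsilon\,BX\,dW,\qquad X(0)=x .$$
The alternative in (a) holds for it, because the two measures are equivalent.

**Lemma 5.** *Fix $N$ and $r$. Let $|x|<r$, and let $h\in\mathcal A_N$ be such that the pathwise solution $u=u^h$ is adapted. Put $X=X^{\varepsilon,h}$ and*
$$\tau=T\wedge\inf\{t:[X]_t\vee[u]_t\ge r\}.$$
*Then $[X-u]_\tau\to0$ in probability as $\varepsilon\to0$, uniformly over all such $x$ and $h$.*

*Proof.* Let $\varepsilon\le\frac12$, $z=X-u$ and $\Lambda=g(X)+g(u)$. Constants may depend on $N$ and $r$, but not on $x,h,\varepsilon$.

First, $E\int_0^\tau\Lambda\le C$. In case (S), the definition of $\tau$ even gives $\int_0^\tau\Lambda\le C$ pathwise. In case (C), the drift of $|X|^2$ is at most $Q(X)+2r^2|h|^2$, and likewise for $u$. The bound then follows from (3).

By (A2),
$$D:=K\Lambda|z|^2-2\langle AX-Au,z\rangle\ge\|BX-Bu\|^2 .$$
Hence $2((BX-Bu)h,z)\le\frac12D+2|h|^2|z|^2$. Lemma 2 gives, for $t\le\tau$,
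$$|z(t)|^2+\tfrac12\int_0^tD\le\eta+\int_0^t(K\Lambda+2|h|^2)|z|^2,$$
where
$$\eta=\varepsilon\int_0^\tau\|BX\|^2+2\sqrt\varepsilon\,\sup_{t\le\tau}\Big|\int_0^t(z,BX\,dW)\Big|.$$
By (A3) and Doob's inequality, $E\eta\le C\sqrt\varepsilon$. Gronwall's lemma gives
$$\sup_{t\le\tau}|z(t)|^2+\tfrac12\int_0^\tau D\le2\eta\,\exp\Big(K\int_0^\tau\Lambda+2N\Big).$$
The right side tends to $0$ in probability, uniformly in $x$ and $h$. This settles case (C).

In case (S), the inequality $-\Gamma(X,u)\le D$ also gives
$$\int_0^\tau\mathcal N(z)\le a\int_0^\tau D+C\Big(\delta+b\sup_{t\le\tau}|z(t)|^2\Big).$$
Let $\varepsilon\to0$ and then $\delta\to0$. ∎

We will use the inequality
$$\big|\,r\wedge[X]_T-r\wedge[u]_T\big|\le[X-u]_\tau.\tag{12}$$
It is clear if neither norm reaches $r$. Otherwise one norm equals $r$ at time $\tau$, and both truncated norms lie between $r-[X-u]_\tau$ and $r$.

**Proof that 1 implies 2.** Apply Lemma 5 and (12) to deterministic controls. Lemma 1 then shows that $h\mapsto r\wedge[u^h]_T$ is continuous on $S_N$ for every $r>|x|$.

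Thus the sets $\{h\in S_N:[u^h]_T<r\}$ are open. They increase with $r$, and they cover $S_N$ because no skeleton explodes. By compactness, there is $r$ such that
$$\sup_{h\in S_N}[u^h]_T\le r-1.\tag{13}$$
For this $r$, the inequality $[X-u]_\tau<1$ implies $\tau=T$ and $X\ne\dagger$. Therefore
$$d(X^{\varepsilon,h},u^h)\le1\wedge[X-u]_\tau.\tag{14}$$

Use (14) first for deterministic $h$. The first step in the proof of Theorem B shows that $G_0(h):=u^h$ is continuous on every $S_N$, and hence Borel.

By uniqueness, $u^h(t)=u^{h\mathbf 1_{[0,t]}}(t)$. So $u^h$ is adapted for every $h\in\mathcal A_N$. Lemma 5 and (14) now give $\Delta_\varepsilon(N)\to0$. Theorem B yields the LDP with rate function $I_x$, and $I_x(\dagger)=\infty$.

**Proof that 2 implies 1.** Suppose that $u^h$ explodes. For $r>|x|$, consider the closed set $F_r=\{y:[y]_T\ge r-1\}$, which contains $\dagger$. By Lemma 5 and (12), $P(X^{\varepsilon,h}\in F_r)\to1$. By (4),
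$$\liminf_{\varepsilon\to0}\varepsilon\log P(X^\varepsilon\in F_r)\ge-\|h\|_{L^2}^2 .$$
Suppose the large deviation upper bound holds with a rate function $J$. Then the level set $\{J\le\|h\|_{L^2}^2+1\}$ meets every $F_r$. So it is not a compact subset of $\mathcal E$.

**Proof of (c).** The process $e^{-\int_0^tf}(1+|X^\varepsilon(t)|^2)$ is a nonnegative local supermartingale up to the explosion time. Hence $\sup|X^\varepsilon|<\infty$ almost surely. By the last paragraph of Section 4, there is no explosion.

For the skeleton, $\frac d{dt}|u^h|^2\le Q(u^h)+|h|^2|u^h|^2$. Gronwall's lemma and (3) bound $u^h$ in $\mathbb S$, uniformly for $|x|\le R$ and $h\in S_N$. So (13) holds with a single $r$ for all $|x|\le R$. By Lemma 5, $\Delta_\varepsilon(N)\to0$ uniformly in these $x$. Now apply (5). ∎

## 6. Earlier theorems as special cases, and examples

**The setting of [RZ].** Take $m=2$, $A_0=0$ and $f$ a large constant. Their hypotheses (H1)–(H5) imply (A1)–(A3), (C) and the hypotheses of (c). Their condition $\lambda_1',\lambda_2'>0$ implies (S). So their LDP in $\mathbb S$ holds without the compact embedding.

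**The setting of [RSZ, PSZZ].** Take $m=1$, $q_1=\alpha$ and $A_0=0$. Their monotonicity factor $f(t)+\rho(u)+\eta(v)$ is at most $K(g(u)+g(v))$ on balls of $H$. Their growth and coercivity conditions give (A3), (C) and the hypotheses of (c), after enlarging $f$ and, for the LDP, rescaling $B$ if necessary.

**The setting of [T, Assumption 2.1], which contains that of [TV].** Here $m=1$ and $q_1=2$. Write $\|\cdot\|_\theta$ for the norm of $[V^*,V]_\theta$. Besides a coercive quasilinear part, the drift contains terms $F$ satisfying, on balls of $H$,
$$\|Fu\|_\alpha\le C(1+\|u\|_\beta^{1+\varrho}),\qquad\|Fu-Fv\|_\alpha\le C(1+\|u\|_\beta^\varrho+\|v\|_\beta^\varrho)\|u-v\|_\beta .$$
The parameters satisfy $0\le\alpha\le\frac12<\beta\le1$, $\varrho>0$ and $(1+\varrho)(2\beta-1)\le1+2\alpha$.

Put $z=u-v$, $\mu=1+\|u\|_V+\|v\|_V$ and $s=2-2\beta+2\alpha$. Then $0<\varrho(2\beta-1)\le s<2$, and interpolation gives
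$$|\langle Fu-Fv,z\rangle|\le C\mu^{s}\|z\|_\beta\|z\|_{1-\alpha}\le C\|z\|_V^{2-s}(\mu|z|)^s .$$
The remaining quasilinear and noise terms obey bounds of the same form with exponents $s\in(0,2]$. Young's inequality therefore gives
$$\Gamma(u,v)\le-c\|z\|_V^2+C\mu^2|z|^2.$$
This implies (A2) and (S). Condition (A1) follows from the local Lipschitz bounds.

For (A3), note that $\|Fu\|_\alpha\le Cg(u)^{1/2+\alpha}$. Split $Fu$ at spectral height $g(u)^{1/2}$ for the positive self-adjoint operator on $H$ with domain $V$. The low part has $H$-norm at most $Cg(u)$, and the high part has $V^*$-norm at most $Cg(u)^{1/2}$. The inhomogeneous terms are split in the same way, after including the appropriate powers of their norms in $f$.

Finally, assumption (II) excludes explosion of the skeleton. Thus [T, Theorem 2.8] follows from Theorem A(b), without (I) or (III).

**Example 1: Ladyzhenskaya fluids on arbitrary domains.** Let $\mathcal O\subset\mathbb R^d$ be any open set, with $d\ge2$, and let $p\ge1+d/2$. Write $\mathsf Du$ for the symmetric gradient and $\mathsf P$ for the Leray projection. Consider
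$$\begin{aligned}dX={}&\mathsf P\big[\Delta X+\operatorname{div}(|\mathsf DX|^{p-2}\mathsf DX)-(X\cdot\nabla)X\big]dt\\&+\sqrt\varepsilon\sum_k\mathsf P\big[(b_k\cdot\nabla)X+|\mathsf DX|^{(p-2)/2}(\mathsf DX)c_k\big]d\beta_k ,\end{aligned}$$
where $b_k,c_k$ are measurable vector fields on $[0,T]\times\mathcal O$ and $\sum_k(|b_k|^2+|c_k|^2)$ is bounded.

Let $H,V_1,V_2$ be the closures of the solenoidal test fields in the norms $\|u\|_2$, $\|u\|_2+\|\nabla u\|_2$ and $\|u\|_2+\|\nabla u\|_p$. Take $q_1=2$ and $q_2=p$.

The Gagliardo–Nirenberg inequality gives $\|z\|_{2p'}^2\le C|z|^{2-d/p}\|\nabla z\|_2^{d/p}$. So the convective contribution to $\langle Au-Av,z\rangle$ is at most
$$\|\nabla v\|_p\|z\|^2_{2p'}\le\tfrac12\|\nabla z\|_2^2+C\|\nabla v\|_p^{2p/(2p-d)}|z|^2 .$$
On balls of $H$ we also have $\|u\otimes u\|_{p'}^{p'}\le C\|\nabla u\|_2^{d/(p-1)}$. The assumption on $p$ gives $2p/(2p-d)\le p$ and $d/(p-1)\le2$.

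Combine these bounds with Korn's inequality and the standard matrix inequality
$$(|a|^{p-2}a-|b|^{p-2}b):(a-b)\ge c|a-b|^p+c\,\big||a|^{(p-2)/2}a-|b|^{(p-2)/2}b\big|^2 .$$
They show that, for small $\kappa$, the pair $(A,\kappa B)$ satisfies (A1)–(A3), (S), (3) and $Q\le0$. Hence the LDP holds in
$$C([0,T];H)\cap L^2(0,T;V_1)\cap L^p(0,T;V_2).$$
For $\mathcal O=\mathbb R^3$, the embedding is not compact and $p>2$, so neither [PSZZ] nor [TV, T] applies.

**Example 2: the stochastic equation may explode.** Take $V=H=\mathbb R^2$, $x\ne0$ and
$$dX=\sqrt\varepsilon\,(X\,d\beta_1+|X|X^\perp d\beta_2).$$
The skeleton satisfies $\frac d{dt}|u|^2=2h_1|u|^2$ and never explodes. So Theorem A(b) gives the LDP.

On the other hand, Itô's formula gives
$$|X(t)|^2=\frac{Z(t)}{1-\varepsilon\int_0^tZ},\qquad Z(t)=|x|^2e^{2\sqrt\varepsilon\beta_1(t)-\varepsilon t}.$$
Thus $X$ explodes before time $T$ with positive probability for every $\varepsilon>0$, and assumption (I) fails.
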